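\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Amplitudes and energies of dislocation avalanches:\\ exact acoustic emission statistics of critical slip cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the statistics of the acoustic emission produced by a critical cascade of slips with random sizes, delayed triggering and a linear detector. Creep experiments on ice give an amplitude exponent $\tau=2$ and an energy $E\sim A^2$, whereas mean-field theory gives $\tau=2$ with $E\sim A^3$. We obtain the amplitude and energy exponents as functions of the tail of the slip sizes, the memory exponent and the static gain of the detector. Apart from two marginal cases, which are excluded, we prove that the exponents obey the relation required by $E\sim A^2$ if and only if the slips have infinite variance and the mean response to one slip is square integrable. The values $\tau=2$ and $\tau_E=3/2$ are then forced. In this class we also find the prefactors, the limit law of $E/A^2$ and the cutoff function.
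\end{abstract}

\maketitle

\section{Introduction}

Crystals that deform by dislocation glide do so in bursts, which can be followed by acoustic emission (AE). In creeping ice single crystals, Weiss \emph{et al.} \cite{weiss} found that the AE amplitude $A$ has a density $A^{-\tau}$. In secondary creep under compression they measured $\tau=2.0\pm0.05$, with an exponential cutoff. They measured $\tau\simeq2.15$ in primary and tertiary creep, and $\tau\simeq1.7$ in torsion. They also observed aftershocks and an energy $E\sim A^2$, which implies an energy exponent $\tau_E=(\tau+1)/2$. Later work is reported in \cite{miguel,ice}.

The standard explanation of $\tau=2$ is due to LeBlanc \emph{et al.} \cite{leblanc}, who computed the peak velocity of mean-field depinning avalanches. That theory has neither memory nor a detector, and it predicts $E\sim A^3$. The conflict with experiment is known as the AE enigma. It has been attributed to the detector, on the basis of simulations \cite{casals} and of scaling arguments for an assumed avalanche shape \cite{kamel}. Mean-field models with aftershocks have been studied in \cite{dobrinevski,baro}, mainly for sizes and time correlations.

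For branching cascades, the laws of the total size \cite{shs}, of the largest event \cite{largest,bertoin} and of the largest generation \cite{width} are known. So are scaling limits and stationarity criteria with long memory \cite{jr,recent}. Angel \emph{et al.} \cite{ahj} found the tail of the number of visits of a branching random walk to one fixed site. Their exponent $2/(4-d)$ becomes the value $\theta/(2\theta-1)$ met below if one formally sets $d=2/\theta$. An AE system records two other quantities: the maximum over time of a filtered sum of overlapping pulses, and the integral of its square. To our knowledge their laws have not been derived in the presence of memory or heavy-tailed slips.

Here we derive them. The results are theorems about a model, and no new data are reported. They include the mean-field exponents as one case and identify the case in which $\tau=2$ and $E\sim A^2$ hold together.

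\section{Acoustic emission from a cascade of slips}

We use the self-exciting cascade of Hawkes and Oakes \cite{hawkes}, with random sizes as in seismology \cite{ogata}. A first slip occurs at $t_0=0$. Slip $i$, at time $t_i$, has a size $K_i>0$ and triggers further slips as a Poisson process of rate $K_i\varphi(t-t_i)$. The sizes are independent copies of a variable $K$. We take $\EE K=1$, so the cascade is critical and contains finitely many slips. Each slip sends a pulse $g$ to the detector:
\begin{equation}
V(t)=\sum_iK_i\,g(t-t_i),\qquad A=\sup_t|V(t)|,\qquad E=\int V(t)^2dt .
\end{equation}
All kernels vanish for $t<0$. We make three assumptions.

\emph{Sizes.} Either $\PP(K>k)\sim c_Kk^{-\gamma}$ with $\gamma>1$, $\gamma\ne2$, or all moments of $K$ are finite, in which case $\gamma=\infty$. We put $\alpha=\min(\gamma,2)$.

\emph{Delays.} The probability density $\varphi(t)=\int ve^{-vt}\pi(dv)$ is a mixture of exponentials with $\varphi(0)<\infty$. Let $\Phi(t)=\int_t^\infty\varphi$. Either the mean delay $\bar t$ is finite, in which case $\theta=1$, or $\Phi(t)\sim c_\Phi t^{-\theta}$ with $0<\theta<1$. The exponential law and the Omori law $\theta(1+t)^{-1-\theta}$ are examples.

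\emph{Detector.} The pulse $g\not\equiv0$ is $C^1$ on $[0,\infty)$, and $g$ and $g'$ decay exponentially. It may change sign. Its static gain is $G=\int g$. A band-pass transducer, such as that of \cite{weiss}, has $G=0$.

The mean signal of a unit slip and all its descendants is
\begin{equation}
h=g+g*u,\qquad u=\sum_{j\ge1}\varphi^{*j}.
\end{equation}
We write $S=\sum_iK_i$, $Q=\sum_iK_i^2$ and $K_*=\max_iK_i$. The exponents are defined by $\PP(A>x)=x^{1-\tau+o(1)}$ and $\PP(E>y)=y^{1-\tau_E+o(1)}$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

\section{Analytical procedure}

The method is to express $V$ as a filter applied to a time-changed L\'evy process. A bound on the increments of that process then controls $V$ at all times at once.

\subsection{Response functions}

The Laplace transform of $\Phi$ is the Stieltjes function $f(z)=\int\pi(dv)/(z+v)$. That of $\delta+u$ is $1/(zf(z))$, which is again a Stieltjes function \cite{ssv}. Hence $u$ is completely monotone, with $u(0)=\varphi(0)$ and $u(\infty)=1/\bar t$. Karamata's Tauberian theorem and the monotone density theorem \cite{bgt} give $u(t)\asymp(1+t)^{\theta-1}$. We also have
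\begin{equation}\label{phi}
\varphi(t+r)\ge\varphi(t)\varphi(r)/\varphi(0),\qquad |1-\hat\varphi(\omega)|\ge c\min(1,|\omega|^\theta),
\end{equation}
where a hat denotes the Fourier transform. The first bound follows from log-convexity, and integrating it over $r$ gives $\varphi\le\varphi(0)\Phi$. For the second, the moduli of the real and imaginary parts of $1-\hat\varphi=\int i\omega(v+i\omega)^{-1}\pi(dv)$ add up to at least $|\omega|f(|\omega|)$.

Let $\mathcal K$ be the class of kernels $k$ that are absolutely continuous on $[0,\infty)$, with $k'\in L^1$ and $k(\infty)=0$. For a fixed $H\in(0,1/2)$ put
\[
J_k(T)=\int_0^\infty\min(1,r/T)^H|k'(r)|\,dr ,\qquad \zeta=\min(H,1-\theta).
\]
The function $J_k$ decreases to $0$ as $T\to\infty$.

\begin{lemma}\label{resp}
We have $h=Gu+h_0$, with $h_0\in\mathcal K\cap L^1$ and $J_{h_0}(T)\le CT^{-H}$. If $\theta<1$ and $H\ne1-\theta$, then $u\in\mathcal K$ and $J_u(T)\le CT^{-\zeta}$.
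\end{lemma}

\begin{proof}
With $g_1(t)=\int_t^\infty g$, integration by parts gives $h_0=g-u(0)g_1-g_1*u'\in L^1$. Also $h_0'=g'+u(0)g+(g*u'-Gu')$. For $s\le r/2$, convexity gives
\[
\int_r^\infty|u'(t-s)-u'(t)|\,dt=u(r-s)-u(r)\le2s\,u(0)/r .
\]
For $s>r/2$ the integral is at most $2u(0)$. Integrating against $|g(s)|$ yields $\int_r^\infty|h_0'|\le C/(1+r)$. Both bounds now follow from
\[
J_k(T)=HT^{-H}\int_0^Tr^{H-1}\int_r^\infty|k'|\;dr . \qedhere
\]
\end{proof}

In particular $h$ tends to $h_\infty=G/\bar t$, and $h\in L^2$ if and only if $G=0$ or $\theta<1/2$.

\subsection{The internal clock}

Let $\mu=\sum_iK_i\delta_{t_i}$. The rate of slips is $\lambda=\varphi*\mu$, and we put $L=\sup\lambda$. In the clock $s=\Lambda(t)=\int_0^t\lambda$, the triggered slips occur at the points $s_j$ of a unit Poisson process \cite{dvj}. The cascade is therefore a function of the L\'evy process
\[
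X(s)=K_0+\sum_{s_j\le s}K_j-s ,
\]
run until it hits $0$ at $s=S$. The inverse clock $t(s)=\Lambda^{-1}(s)$ is predictable for $X$. This is a time change of the Lamperti type. Define
\[
Z(t)=X(\Lambda(t))=\mu([0,t])-\Lambda(t)=\Phi*\mu(t),\qquad W=\sup_tZ(t),
\]
with $Z=0$ for $t<0$. Then $K_*\le W$ and $\lambda\le\varphi(0)Z$. Since $dZ=\mu-\varphi*\mu$, we have $\mu=dZ+u*dZ$, and so
\begin{equation}\label{filter}
\lambda=u*dZ,\qquad V=h*dZ .
\end{equation}
For $k\in\mathcal K$, Fubini's theorem gives
\begin{equation}\label{incr}
k*dZ(t)=-\int_0^\infty[Z(t)-Z(t-r)]\,k'(r)\,dr .
\end{equation}

For $\gamma<2$, let $a(z)$ and $e_\gamma$ be the positive roots of
\begin{align}
\int_0^\infty\big(1-ay-e^{-ay-zy^2}\mathbf 1_{y\le1}\big)\,y^{-\gamma-1}dy&=0,\label{az}\\
\int_0^\infty\big(1-e_\gamma y-e^{-e_\gamma y-y^2}\big)\,y^{-\gamma-1}dy&=0,\label{eg}
\end{align}
and put $a_\gamma=a(0)$. For $\gamma>2$, put $a_\gamma=(2c_K/\EE K^2)^{1/2}$ and $e_\gamma=\sqrt2$. The next lemma collects facts that are essentially known \cite{shs,largest,bertoin,width}.

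\begin{lemma}\label{sums}
\begin{enumerate}
\item[(i)] $\PP(S>N)\le CN^{-1/\alpha}$, and hence $\EE[S\wedge N]\le CN^{1-1/\alpha}$.
\item[(ii)] $\PP(K_*>x)\sim a_\gamma x^{-\gamma/\alpha}$. If $\gamma=\infty$, the decay is faster than any power.
\item[(iii)] $\PP(Q>y)\sim e_\gamma(\pi y)^{-1/2}$.
\item[(iv)] $c/x\le\PP(W>x)\le1/x$ for $x\ge1$, and $\PP(W>x)\sim1/x$ if $\gamma>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $\psi$ with values in $[0,\infty]$, the branching property shows that $q=1-\EE\exp(-\sum_i\psi(K_i))$ is the root of the strictly decreasing function
\begin{equation}\label{fix}
F(q)=\EE\big[1-e^{-\psi(K)-qK}\big]-q .
\end{equation}
For $\psi(k)=k/N$ and $z=q+1/N$, this reads $1/N=\EE[e^{-zK}-1+zK]$. The right side is at least $cz^\alpha$, which gives (i).

Let $\gamma<2$ and $\psi(k)=\psi_0(k/x)$, where $\psi_0$ is piecewise continuous and $O(y^2)$ at $0$. Then
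\[
x^\gamma F(a/x)\to c_K\gamma\int_0^\infty\big(1-ay-e^{-ay-\psi_0(y)}\big)y^{-\gamma-1}dy ,
\]
so $xq$ tends to the root of the right side. Taking $\psi_0=0$ on $[0,1]$ and $\psi_0=\infty$ beyond gives (ii). Taking $\psi_0=y^2$ gives $1-\EE e^{-Q/x^2}\sim e_\gamma/x$, and (iii) follows from the Tauberian theorem.

Let $\gamma>2$. For $\psi=(k/x)^2$ we have $x^2F(a/x)\to(1-a^2/2)\EE K^2$, which gives (iii). For $q=\PP(K_*>x)$, Eq.~\eqref{fix} reads
\[
\PP(K>x)=q\,\EE[K;K>x]+\EE[e^{-qK}-1+qK;K\le x].
\]
The last term is asymptotic to $q^2\EE K^2/2$, so $q^2\le C\PP(K>x)$. For finite $\gamma$ the middle term is then $o(x^{-\gamma})$, and (ii) follows.

The process $X(s\wedge S)$ is a nonnegative martingale of mean $1$, so $\PP(W>x)\le1/x$. For $\gamma<2$ the lower bound follows from $W\ge K_*$. For $\gamma>2$ the variable $K_*$ is integrable. Optional stopping then gives $1\le\EE[x+K_*;W>x]=x\PP(W>x)+o(1)$.
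\end{proof}

\subsection{Uniform control of the signal}

For a cutoff $b\ge1$, put $m_p=\EE[K^p;K\le b]$ and $d_b=1-m_1$. Then $m_2\le Cb^{2-\alpha}$ and $d_b\le Cb^{1-\alpha}$. Let $M$ be the compensated sum of the jumps of $X$ of size at most $b$, so that
\begin{equation}\label{dec}
X(s)=K_0+M(s)-d_bs+\sum_{s_j\le s}K_j\mathbf 1_{K_j>b}.
\end{equation}

\begin{lemma}\label{mod}
Let $p(1/2-H)>1$ and $N,y,y'>0$. The bound
\[
|M(s')-M(s)|\le y+y'\big((s'-s)/N\big)^H\quad\text{for all }0\le s\le s'\le S\wedge N
\]
fails with probability at most $C\,\EE[S\wedge N]\,\big(m_py^{-p}+m_2^{p/2}N^{p/2-1}y'^{-p}\big)$, where $C$ depends only on $p$ and $H$.
\end{lemma}

\begin{proof}
Let $\rho=S\wedge N$. For an interval $I=[v,v+\Delta]$ put $\xi_I=|I\cap[0,\rho]|\le\Delta$. Kunita's inequality \cite{applebaum} gives
\[
\EE\sup_{s\in I}|M(s\wedge\rho)-M(v\wedge\rho)|^p\le C\big(\EE(m_2\xi_I)^{p/2}+m_p\EE\xi_I\big)\le C\big(m_2^{p/2}\Delta^{p/2-1}+m_p\big)\EE\xi_I .
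\]
Let $j_0$ be the first $j\ge0$ with $y'2^{-jH}\le y$. For each $j\le j_0$, cut $[0,N]$ into blocks of length $2^{-j}N$. Require the supremum above to be at most $y_j=(y+y'2^{-jH})/6$ on every block.

An interval of length at most $2^{-j}N$ is covered by two adjacent blocks, so its increment is then at most $3y_j$. Taking the largest admissible $j\le j_0$ gives the stated bound.

At each scale the $\xi_I$ add up to $\rho$. By Markov's inequality the requirement fails with probability at most
\[
C\,\EE\rho\sum_{j\le j_0}y_j^{-p}\big(m_2^{p/2}(2^{-j}N)^{p/2-1}+m_p\big).
\]
Both parts of the sum are bounded by geometric series. The first is dominated by $j=0$ and the second by $j=j_0$.
\end{proof}

\begin{lemma}\label{key}
Let $\ell$ be finite with $1\le\ell\le\gamma/\alpha$, let $n=x^{\alpha\ell}$, and let $\eta\in(0,1)$. There are $\varepsilon\in(0,\eta/2)$ and $C$ with the following property. Call a slip \emph{large} if its size exceeds $\varepsilon x$. For all large $x$, outside an event of probability $\eta x^{-\ell}$:
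\begin{enumerate}
\item[(i)] $W\le Cx^\ell$;
\item[(ii)] the large slips have total size at most $Cx$, and are separated in time by at least $n/(L\ln x)$;
\item[(iii)] for every $k\in\mathcal K$,
\begin{equation}\label{est}
\sup_t\Big|k*dZ(t)-\sum_{\rm large}K_ik(t-t_i)\Big|\le\eta\|k'\|_1x+Cx^\ell J_k(n/L).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N=Dn$ with $D\ge1$. For large $D$, Lemma~\ref{sums} shows that the event $\{S>N\}\cup\{W>Dx^\ell\}$ has probability at most $\eta x^{-\ell}/5$. Fix such a $D$, so that $\EE[S\wedge N]\le Cnx^{-\ell}$.

Put $b=\varepsilon x$, and choose $p>\alpha\ell$ as in Lemma~\ref{mod}. Since $\PP(K>k)\le Ck^{-\alpha\ell}$,
\[
nm_2\le Cx^{2\ell},\qquad nm_p\le C\varepsilon^{p-\alpha\ell}x^p,\qquad nd_b\le C_\varepsilon x,\qquad n\PP(K>b)\le C_\varepsilon .
\]
Apply Lemma~\ref{mod} with $y=\eta x/2$ and $y'=D'x^\ell$. It fails with probability at most $Cx^{-\ell}(\varepsilon^{p-\alpha\ell}\eta^{-p}+D'^{-p})$. This is below $\eta x^{-\ell}/5$ for small $\varepsilon$ and large $D'$.

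The first slip is large with probability $O(1/n)=o(x^{-\ell})$. The large jumps up to $S\wedge N$ have mean total size at most $d_b\EE[S\wedge N]\le Cx^{1-\ell}$, so Markov's inequality gives the first part of (ii). The mean number of these jumps that are followed by another large jump within $n/\ln x$ in the clock $s$ is at most
\[
\EE[S\wedge N]\,\PP(K>b)^2\,n/\ln x=o(x^{-\ell}).
\]
Since $ds/dt\le L$, this gives the second part.

Finally insert \eqref{dec} in \eqref{incr}, and use $\Lambda(t)-\Lambda(t-r)\le\min(Lr,N)$. The term $K_0$ contributes at most $b\|k'\|_1$. The term $M$ contributes at most $y\|k'\|_1+y'J_k(N/L)$. The drift contributes at most $d_bNJ_k(N/L)$. Adding these bounds gives \eqref{est}.
\end{proof}

We write $Y=o_\ell(x^j)$ when $x^\ell\,\PP(|Y|>\eta x^j)\to0$ for every $\eta>0$. The last tool gives lower bounds that hold even when pulses can cancel.

\begin{lemma}\label{low}
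For large $x$:
\begin{enumerate}
\item[(i)] if $\gamma<\infty$, then $\PP(A>cx)\ge\frac12\PP(K_*>x)$;
\item[(ii)] $\PP(A>c\sqrt x)\ge\frac12\PP(L>x)$;
\item[(iii)] if $\gamma>2$ and $\theta>1/2$, then $\PP(L>x)\ge cx^{-\theta/(2\theta-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $r$ with $h(r)\ne0$, and let $\rho$ be the time of the first slip larger than $x$. Given $\rho$ and the earlier slips, $V(\rho+r)$ is a sum of two independent terms. One is the signal of this slip and its descendants, and the other is the rest.

Given the size $K$, the first term is $Kg(r)$ plus a compound Poisson sum of rate $K$ and mean $K(h-g)(r)$. By the law of large numbers, this term divided by $x$ converges in law to $h(r)$ times a Pareto variable. That law has no atom. For small $c$, the term therefore falls in any given interval of length $2cx$ with probability at most $1/2$.

(ii) Let $\rho$ be the first time that $\lambda>x$. By \eqref{phi}, the slips that have already occurred trigger further slips at time $\rho+r$ at a rate of at least $x\varphi(r)/\varphi(0)$. Given the past, $V(\rho+r_0)$ thus contains an independent compound Poisson term $\Sigma$ of rate $x/\varphi(0)$. Each summand is the value at $r_0$ of the signal of a fresh cascade, started after a delay of density $\varphi$.

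Choose $r_0$ so that the summands are not almost surely zero. Then $|\EE e^{i\omega\Sigma}|\le e^{-cx\omega^2}$ for small $\omega$. For large $y$, Esseen's inequality \cite{esseen} gives
\[
\sup_z\PP(|\Sigma-z|\le y)\le Cy\int_{|\omega|\le1/y}|\EE e^{i\omega\Sigma}|\,d\omega\le Cy/\sqrt x .
\]
Take $y=c\sqrt x$ with $c$ small.

(iii) We have $\varphi*Z=\Phi*\lambda$. For $\theta=1$ the right side is at most $\bar tL$. For $\theta<1$ it is at most $L\int_0^r\Phi+S\Phi(r)$, and we choose $r=S/L$. Since $\lambda\le\varphi(0)Z$, we also have $Z(t+r)\ge e^{-\varphi(0)r}Z(t)$, and hence $\varphi*Z(t+1)\ge cZ(t)$. Therefore
\[
W\le CL^\theta S^{1-\theta}.
\]
For large $D$, the event $\{W>w,\ S\le Dw^2\}$ has probability at least $1/(2w)$ by Lemma~\ref{sums}. On this event $L^\theta\ge cw^{2\theta-1}$.
\end{proof}

\section{Statistics of AE amplitudes and energies}

\subsection{Amplitudes}

Put $\kappa=1$ if $G\ne0$ and $\kappa=2$ if $G=0$. Define
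\[
\beta_c=\frac{\kappa\theta}{2\theta-1}\quad(\theta>1/2),\qquad\beta_c=\infty\quad(\theta\le1/2).
\]
Note that $\beta_c\ge1$, with equality exactly when $h_\infty\ne0$.

\begin{theorem}\label{amp}
The amplitude exponent is
\begin{equation}\label{tau}
\tau=2\quad(\gamma<2),\qquad\tau=1+\min(\gamma/2,\beta_c)\quad(\gamma>2),
\end{equation}
where $\tau=\infty$ means decay faster than any power. More precisely:
\begin{enumerate}
\item[(a)] If $\gamma/\alpha<\beta_c$, then $\PP(A>x)\sim a_\gamma(\|h\|_\infty/x)^{\gamma/\alpha}$.
\item[(b)] If $h_\infty\ne0$, then $\PP(A>x)\asymp1/x$. If also $\gamma>2$, then $\PP(A>x)\sim|G|/(\bar tx)$.
\item[(c)] If $G\ne0$, $1/2<\theta<1$ and $\gamma>2\beta_c$, then $\PP(A>x)\asymp x^{-\theta/(2\theta-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{filter}, $A\le(|h(0)|+\|h'\|_1)W$. Hence in every case
\begin{equation}\label{doob}
\PP(A>x)\le C/x .
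\end{equation}

\emph{The peak rate.} Work on the good event of Lemma~\ref{key}. Take $H$ close to $1/2$, with $H>1-\theta$ if $\theta>1/2$, and put $\nu=(1-2\zeta)/(1-\zeta)\le1$. For $\theta>1/2$ we have $\nu=\kappa/\beta_c$. For $\theta\le1/2$, $\nu\to0$ as $H\to1/2$. We claim that
\begin{equation}\label{Lb}
L\le C(x+x^{\ell\nu}).
\end{equation}
If $\ell=1$ or $\theta=1$, this follows from $L\le\varphi(0)W$. Otherwise $\gamma>2$ and $n=x^{2\ell}$. Equation~\eqref{est} with $k=u$ then gives $L\le Cx+Cx^{\ell(1-2\zeta)}L^\zeta$. Since $L$ is finite and $\zeta<1$, \eqref{Lb} follows. In particular $n/(L\ln x)\to\infty$.

\emph{The remainder.} Consider the last term of \eqref{est}. For $\ell=1$ it is $o(x)$ for each fixed $k$, because $n/L\to\infty$. For $\ell>1$ we use Lemma~\ref{resp} and \eqref{Lb}.
\begin{itemize}
\item For $k=h_0$ it is at most $Cx^{\ell(1-2H)}L^H$. This is $o(x)$ if $\ell\nu<2$ and $H$ is close enough to $1/2$.
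\item For $k=u$ and $\theta<1$ it is at most $Cx^{\ell\nu(1-\zeta)}L^\zeta$. This is $o(x)$ if $\ell\nu<1$.
\end{itemize}
So if $\ell=1$ or $\ell<\beta_c$, then for large $x$
\begin{equation}\label{wave}
\sup_t\Big|V(t)-h_\infty Z(t)-\sum_{{\rm large},\ t_i\le t}K_i\,[h(t-t_i)-h_\infty]\Big|\le C_h\eta x ,
\end{equation}
where $C_h$ depends only on $h$.

\emph{The case $\ell<\beta_c$.} Here $h_\infty=0$. The large slips have total size $O(x)$ and diverging separations. All of them but the most recent thus contribute $o(x)$ to the sum in \eqref{wave}. If there is no large slip, then $K_*\le\eta x$. Since $\eta$ is arbitrary,
\begin{equation}\label{AK}
A=\|h\|_\infty K_*+o_\ell(x)\qquad(1\le\ell\le\gamma/\alpha,\ \ell<\beta_c).
\end{equation}
With $\ell=\gamma/\alpha$, Lemma~\ref{sums}(ii) gives (a). With $\ell<\min(\gamma/2,\beta_c)$ we obtain $\PP(A>x)=o(x^{-\ell})$. Together with \eqref{doob}, this bounds $\tau$ from below as stated in \eqref{tau}.

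\emph{Case (b).} For $\gamma<2$, combine \eqref{doob} with Lemma~\ref{low}(i). For $\gamma>2$ take $\ell=1$. Large slips then occur with probability $o(1/x)$, and \eqref{wave} gives $A=|h_\infty|W+o_1(x)$. Lemma~\ref{sums}(iv) concludes.

\emph{Case (c).} Take $\ell=\beta_c<\gamma/2$, so that $\ell\nu=1$. Equation~\eqref{Lb} and Lemma~\ref{low}(iii) give $\PP(L>x)\asymp x^{-\ell}$. Large slips occur with probability $o(x^{-\ell})$, so \eqref{est} gives $\sup|h_0*dZ|=o_\ell(x)$. Since $V=G\lambda+h_0*dZ$, we obtain $A=|G|L+o_\ell(x)$, which proves (c).

Two cases of \eqref{tau} remain. For $\gamma=2\beta_c<\infty$, the lower bound on the probability is Lemma~\ref{low}(i). For $G=0$ and $\gamma>2\beta_c$, it follows from Lemma~\ref{low}(ii) and (iii).
\end{proof}

\subsection{Energies}

\begin{theorem}\label{en}
\begin{enumerate}
\item[(a)] If $G=0$ or $\theta<1/2$, then $E=\|h\|_2^2Q+o_1(x^2)$ and $\PP(E>y)\sim e_\gamma\|h\|_2(\pi y)^{-1/2}$. Thus $\tau_E=3/2$ for every $\gamma$.
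\item[(b)] If $G\ne0$ and $\theta>1/2$, then $\PP(E>y)\asymp y^{-1/\chi}$, where $\chi=2+(\alpha-1)(2-1/\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $R(r)=\int h(t)h(t+r)\,dt$ for $r\ge0$, and expand it using $h=Gu+h_0$. Each term that contains $h_0$ has an integrable derivative, because $h_0\in L^1$ and the other factor has bounded variation. The remaining term is present only for $\theta<1/2$, and it is bounded, decreasing and absolutely continuous. Hence $R\in\mathcal K$.

Now write $E=\iint R(|t-t'|)\,dZ(t)\,dZ(t')$ and separate the diagonal:
\[
E=\|h\|_2^2Q+2\int_{(0,S]}\Theta(s)\,dX(s),\qquad\Theta(s)=(R*dZ)(t(s)-).
\]
The process $\Theta$ is predictable. Fix $D$, put $N=Dx^\alpha$ and $b=Dx$, and let $\rho=S\wedge N\wedge\inf\{s:X(s)>b\}$. Up to $\rho$ we have $|\Theta|\le\|R'\|_1b$ and $\lambda\le\varphi(0)b$.

Fix $r_0$ and put $\Delta=\varphi(0)br_0$. For $\Delta<s\le\rho$, Eq.~\eqref{incr} gives
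\[
|\Theta(s)|\le\|R'\|_1\mathop{\rm osc}_{[s-\Delta,s]}X+b\int_{r_0}^\infty|R'| .
\]
The oscillation is independent of the event $\{S>s-\Delta\}$. By the law of large numbers it is $o(x)$ in probability. Hence, uniformly in $s>\Delta$,
\[
\EE[\Theta(s)^2;s\le\rho]\le x^2\,\PP(S>s-\Delta)\,\big(o(1)+\epsilon(r_0)\big),
\]
where $\epsilon(r_0)\to0$ as $r_0\to\infty$. The range $s\le\Delta$ contributes at most $Cx^2\EE[S\wedge\Delta]=o(x^{\alpha+1})$ to $\EE\int_0^\rho\Theta^2ds$. Since $\EE[S\wedge N]\le Cx^{\alpha-1}$ and $r_0$ is arbitrary,
\[
\EE\int_0^\rho\Theta^2ds=o(x^{\alpha+1}).
\]

It follows that $\int_0^\rho\Theta\,dM$ has second moment $m_2\,o(x^{\alpha+1})=o(x^3)$. By the Cauchy--Schwarz inequality, $d_b\int_0^\rho|\Theta|\,ds$ has mean $o(x)$. Both variables are therefore $o_1(x^2)$.

On $\{S\le N,\ W\le b\}$ we have $\rho=S$ and $dX=dM-d_b\,ds$. The complement of this event has probability at most $CD^{-1/\alpha}/x$, and $D$ is arbitrary. This proves the first claim, and Lemma~\ref{sums}(iii) gives the second.

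(b) Put $n=x^\alpha$, $b=x$ and $T=x^{(\alpha-1)/\theta}$. Then $x^\chi=n^2/T=x^2T^{2\theta-1}$. We use $2\pi E=\int|\hat g|^2|\hat\mu|^2d\omega$.

For the upper bound, work on $\{S\le n,\ W\le x\}$, whose complement has probability at most $C/x$. The frequencies $|\omega|\le1/T$ contribute at most $Cn^2/T$. At the other frequencies write $\hat\mu=\widehat{dZ}/(1-\hat\varphi)$. By \eqref{phi}, the weight $|\hat g|^2/|1-\hat\varphi|^2$ has integral at most $CT^{2\theta-1}$ over $|\omega|>1/T$. By \eqref{dec},
\[
|\widehat{dZ}(\omega)|\le Cx+|Y_\omega|,\qquad Y_\omega=\int_0^{S\wedge n}e^{-i\omega t(s)}dM(s),\qquad\EE|Y_\omega|^2=m_2\,\EE[S\wedge n]\le Cx .
\]
So $E$ is at most $Cx^\chi$ plus a nonnegative variable of mean at most $Cx^{\chi-1}$. Markov's inequality gives $\PP(E>Cx^\chi)\le C/x$.

For the lower bound, $X$ exceeds $x$ before $S$ with probability at least $c/x$. For small $c_1$ it then stays above $x/2$ during a further clock interval of length $c_1n$, with conditional probability at least $1/2$. This follows from \eqref{dec} and Kolmogorov's inequality, because $nm_2\le Cx^2$ and $nd_b\le Cx$. Remove the event $\{S>Dn\}\cup\{W>Dx\}$ with $D$ large. An event of probability at least $c/x$ remains.

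On this event, let $[t',t'']$ be the corresponding interval of real time. From $\Lambda=u*Z$ we get $Dn\ge(x/2)\int_0^{t''-t'}u$, and so $t''-t'\le T':=CT$. Also
\[
\mu((t',t''])=c_1n+Z(t'')-Z(t')\ge c_1n/2 .
\]
The Fourier transform of $(1-T'|\omega|)_+$ is nonnegative, and it is at least $c/T'$ on $[-T',T']$. Since $\hat g(0)=G\ne0$, for large $x$
\[
E\ge c\int(1-T'|\omega|)_+|\hat\mu|^2d\omega\ge c\,\mu((t',t''])^2/T'\ge cx^\chi. \qedhere
\]
\end{proof}

\subsection{The relation between energy and amplitude}

\begin{theorem}\label{rel}
Exclude the marginal case $G\ne0$, $\theta=1/2$. Then $\tau_E=(\tau+1)/2$ if and only if $\gamma<2$ and $h\in L^2$. In that case $\tau=2$ and $\tau_E=3/2$. Moreover, given $A>x$, as $x\to\infty$,
\begin{equation}\label{ratio}
\frac E{A^2}\ \xrightarrow{\ \rm law\ }\ \frac{\|h\|_2^2}{\|h\|_\infty^2}\,U_\gamma,\qquad\EE\,e^{-zU_\gamma}=\frac{a(z)-2za'(z)}{a(0)},
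\end{equation}
where $1\le U_\gamma<\infty$ and $a(z)$ is given by \eqref{az}.
\end{theorem}

\begin{proof}
If $h\in L^2$, then $\tau_E=3/2$ and $\beta_c>1$. The relation then requires $\tau=2$, which by \eqref{tau} means $\gamma<2$. If $h\notin L^2$, then $\chi>2$, so $\tau_E<3/2\le(\tau+1)/2$.

By \eqref{AK} and Theorem~\ref{en}(a), it remains to find the limit law of $Q/K_*^2\ge1$ given $K_*>x$. Apply \eqref{fix} twice with $\psi(k)=zk^2/x^2$, once as it stands and once with $\psi=\infty$ for $k>wx$. Subtracting the results gives
\[
x\,\EE\big[e^{-zQ/x^2};K_*>wx\big]\to a(zw^2)/w-e_\gamma\sqrt z\qquad(w>0).
\]
The limit is continuous at $z=0$. Hence $x$ times the law of $(K_*/x,Q/K_*^2)$ converges weakly on each set $\{K_*/x>w\}$. The limit measure is homogeneous of degree $-1$ in its first coordinate. It is therefore the product of $a(0)v^{-2}dv$ and the law of a finite variable $U_\gamma$, and
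\[
a(zw^2)/w-e_\gamma\sqrt z=a(0)\int_w^\infty\EE\,e^{-zv^2U_\gamma}\,v^{-2}dv .
\]
Differentiating at $w=1$ gives \eqref{ratio}.
\end{proof}

\subsection{The cutoff}

We now move away from criticality in two ways. Each size $K$ is replaced by $(1-\delta)K$ with probability $e^{-K/k_c}$, and by $0$ otherwise. Here $\delta\ge0$ is a uniform loss of triggering efficiency, and $k_c\le\infty$ limits the size of a single slip. The function $h$ is kept as defined in Sec.~II.

\begin{theorem}\label{cut}
Let $\gamma<2$ and $h_\infty=0$. Let $x\to\infty$ with $x/k_c\to\xi$ and $\delta x^{\gamma-1}\to\sigma$, both finite. Then $x\,\PP(A>\|h\|_\infty x)$ tends to the positive root $a$ of
\begin{equation}\label{cuteq}
c_K\gamma\int_0^\infty\big[e^{-\xi y}(1-e^{-ay}\mathbf 1_{y\le1})-ay\big]y^{-\gamma-1}dy=\sigma a .
\end{equation}
This root satisfies $a\sim\xi^{-\gamma}e^{-\xi}/|\Gamma(1-\gamma)|$ as $\xi\to\infty$ at fixed $\sigma$. At $\xi=0$ it satisfies $a\sim c_K/\sigma$ as $\sigma\to\infty$.
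\end{theorem}

\begin{proof}
The identities \eqref{filter} do not use $\EE K=1$. Couple the new sizes to the old ones with the same Poisson points. Then $S$ and $W$ can only decrease, and $m_p\le\EE(K\wedge b)^p\le Cb^{p-\gamma}$ for $p\ge2$. The drift $d_b$ is at most $\delta+Ck_c^{1-\gamma}+Cb^{1-\gamma}$, which is $O(x^{1-\gamma})$ for $b=\varepsilon x$. The proof of Lemma~\ref{key} with $\ell=1$ uses only these upper bounds and the upper bound on the tail of the sizes. Hence \eqref{AK} still holds.

For $q=\PP(K_*>x)$, the function \eqref{fix} becomes
\[
F(q)=\EE\big[e^{-K/k_c}\big(1-e^{-q(1-\delta)K}\mathbf 1_{(1-\delta)K\le x}\big)-q(1-\delta)K\big]-q\delta .
\]
As in Lemma~\ref{sums}, $x^\gamma F(a/x)$ tends to the difference of the two sides of \eqref{cuteq}. This difference is strictly decreasing in $a$, and its root is continuous in $(\xi,\sigma)$. The limit follows.

Equation~\eqref{cuteq} can be rearranged as
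\[
\int_1^\infty\frac{e^{-\xi y}}{y^{\gamma+1}}dy=\frac{\sigma a}{c_K\gamma}+a\int_0^\infty\frac{1-e^{-\xi y}\mathbf 1_{y\le1}}{y^\gamma}dy+O(a^2).
\]
As $\xi\to\infty$, the two integrals are asymptotic to $e^{-\xi}/\xi$ and $|\Gamma(1-\gamma)|\xi^{\gamma-1}$. At $\xi=0$ they equal $1/\gamma$ and $1/(\gamma-1)$. This gives both asymptotic forms.
\end{proof}

\section{Time patterning of large cascades}

Equation~\eqref{wave} also describes the waveform. Let $\gamma<2$ and $h_\infty=0$, and condition on $A>x$, an event of probability $\asymp1/x$. For any $\eta>0$ and large $x$, the following holds with conditional probability at least $1-C\eta$.

The whole signal lies within $C_h\eta x$ of a sum of pulses $K_ih(t-t_i)$. The number of these pulses is bounded independently of $x$. Each starts at least $c\,x^{\gamma-1}/\ln x$ after the previous one, by Lemma~\ref{key}(ii) and \eqref{Lb}. A large cascade thus appears as a main shock accompanied by a bounded number of distinct shocks of the same shape, which may precede or follow it.

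If $\theta<1$, Eq.~\eqref{est} with $k=u$ shows that the slip rate is likewise close to $\sum_{\rm large}K_iu(t-t_i)$. Each shock is therefore followed by small slips at a rate that decays as $t^{-(1-\theta)}$. This renormalized Omori law was known for the mean rate \cite{hs}. Here it holds for the individual large cascade.

\section{Discussion and conclusion}

For critical cascades observed through a fixed linear detector, we have established the following.

(i) The exponents are given by \eqref{tau} and Theorem~\ref{en}. The mean-field pair $\tau=2$, $\tau_E=4/3$ occurs for finite variance, finite mean delay and $G\ne0$. If the slips have light tails and the mean delay is finite, a band-pass detector changes this pair to $\tau=3$, $\tau_E=3/2$.

(ii) The observations $\tau=2$ and $E\sim A^2$ of \cite{weiss} are not independent in this model, since the second implies the first. With a band-pass detector both hold for every $\gamma\in(1,2)$ and every admissible delay law. The scatter of $E/A^2$ has the law \eqref{ratio}, which depends only on $\gamma$ up to a scale factor. This prediction can be tested on existing AE catalogues.

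(iii) In that class, a limit on the size of single slips gives an exponential cutoff at $A_c=\|h\|_\infty k_c$. A uniform loss of triggering efficiency only steepens the cumulative distribution from $x^{-1}$ to $x^{-\gamma}$. Within the model, an exponential cutoff that changes with the creep stage therefore points to a change in $k_c$.

(iv) Exponents above $2$ occur exactly at criticality. For instance, $\tau=2.15$ is obtained with $\gamma=2.3$ and a band-pass detector, or with light tails, $G\ne0$ and $\theta\simeq0.88$. In both cases $\tau_E\ne(\tau+1)/2$. Exponents below $2$ are ruled out by \eqref{doob}. The torsion value $1.7$ thus needs another ingredient, such as the overlap of avalanches at a finite driving rate \cite{leblanc}.

These results have limits. The model has no spatial structure, and we do not derive $\gamma$ or $\theta$ from dislocation mechanics. We have not treated $\gamma=2$, nor the energy for $G\ne0$ and $\theta=1/2$. Outside cases (a)--(c) of Theorem~\ref{amp}, only the exponent of the amplitude law is determined. The quantities $A$ and $E$ refer to a whole cascade, which a detection threshold may split into several hits. Finally, the theorems concern large cascades at fixed $g$. They do not describe avalanches shorter than the ringing time of the detector, for which the ringing alone can give $E\sim A^2$ \cite{casals,kamel}.

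\end{document}
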